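\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Finding Three Reds Followed by Three Blues in 2-Coloured Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pair $(a,b)$ is called findable if, for every $\delta>0$ and every sufficiently large prime $p$, each red-blue colouring of $\Z/p\Z$ with both densities at least $\delta$ contains an arithmetic progression consisting of $a$ red terms followed by $b$ blue terms. Mandache proved that $(2,k)$ is always findable and that $(14,14)$ and $(3,30000)$ are not, and asked about $(3,3)$.

We prove that $(3,3)$ is findable, and that a positive proportion of all six-term progressions have the required colours. We also show that $(12,12)$, $(3,300)$, $(4,68)$, $(5,31)$ and several other pairs are not findable. For $(3,300)$ both colours can have density tending to $1/2$, which answers a second question of Mandache.
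\end{abstract}

\section{Introduction}

Write $[N]=\{1,\dots,N\}$. Szemer\'edi's theorem \cite{Sz}, combined with the averaging argument of Varnavides \cite{Va}, says the following.

\begin{theorem}\label{sz}
For all $k\ge1$ and $\delta>0$ there is a $c>0$ such that every $v:[N]\to[0,1]$ with mean at least $\delta$ satisfies
\[ \sum_{x,d}v(x)v(x+d)\cdots v(x+(k-1)d)\ge cN^2, \]
where the sum is over all integers $x,d$ for which the terms lie in $[N]$.
\end{theorem}

Mandache \cite{Ma} studied an analogue in which the progression uses two colours. In a red-blue colouring, an \emph{$(a,b)$-AP} is a progression $x,x+d,\dots,x+(a+b-1)d$ in which $a$ red terms are followed by $b$ blue terms. (In $\Z$ or $\R$, we allow $d$ to have either sign.) The pair $(a,b)$ is \emph{findable} if, whenever $\delta>0$ and the prime $p$ is large in terms of $\delta$, every colouring of $\Z/p\Z$ with at least $\delta p$ points of each colour contains an $(a,b)$-AP. A findable pair stays findable if its entries are exchanged or decreased.

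It is shown in \cite{Ma} that all pairs with $\min(a,b)\le2$ are findable, whereas $(14,14)$ and $(3,30000)$ are not. We know of no later improvement of these results. The case $(3,3)$ is singled out there as perhaps the most interesting one left open, and our main result settles it.

\begin{theorem}\label{main}
The pair $(3,3)$ is findable. Moreover, for every $\delta>0$ there is a $c>0$ such that, for all large primes $p$, every colouring of $\Z/p\Z$ with at least $\delta p$ points of each colour contains at least $cp^2$ $(3,3)$-APs.
\end{theorem}

In $[N]$, a periodic colouring such as the colouring by parity can avoid $(3,3)$-APs. We deduce Theorem~\ref{main} from the fact that there are essentially no other examples: a colouring of $[N]$ with few $(3,3)$-APs is close to a colouring of bounded period (Theorem~\ref{periodic}). Both statements also hold for $(2,k)$, giving a counting version of Mandache's positive result. The proofs are in Section~\ref{finding}, and use the arithmetic regularity and counting lemmas of Green and Tao \cite{GT}.

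We also strengthen both of the negative results.

\begin{theorem}\label{negative}
None of the following pairs is findable:
\begin{gather*}
(3,300),\quad(4,68),\quad(5,31),\quad(6,23),\quad(7,19),\\
(8,17),\quad(9,15),\quad(11,14),\quad(12,12).
\end{gather*}
Furthermore, there are colourings of $\Z/p\Z$ with no $(3,300)$-AP in which both colours have density $1/2+o(1)$.
\end{theorem}

The last assertion answers the question with which \cite{Ma} ends. We treat $(12,12)$ in Section~\ref{twelve} and the other pairs in Section~\ref{three}. These constructions follow Mandache's method of iterating a replacement rule on intervals.

We do not obtain a complete classification. The number of undecided pairs with $a\le b$ falls from $329912$ to $438$, and the smallest of them is now $(3,4)$.

\section{Finding $(3,3)$}\label{finding}

Throughout this section $a,b\ge2$ and $k=a+b$. A colouring is a function to $\{0,1\}$, with $1$ standing for red.

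The proof has two parts. We first solve the problem for measurable colourings of an interval. A density argument shows that a colouring without $(3,3)$-APs has a blue subinterval, and we obtain a contradiction from an extremal red three-term progression near its endpoint. We then show, for every pair $(a,b)$, that the statement for an interval implies the statement for $\Z/p\Z$. The regularity lemma models a colouring by a function on a nilmanifold, and we apply the result for intervals along one-parameter orbits in that nilmanifold.

\subsection{Colourings of an interval}

A measurable colouring of $(0,1)$ is \emph{$(a,b)$-free} if the pairs $(x,d)$ which give an $(a,b)$-AP form a null set. We call $(a,b)$ \emph{locally findable} if every $(a,b)$-free colouring is constant almost everywhere. Recall that, by the Lebesgue density theorem, a set of positive measure contains a positive measure of progressions of any given length.

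\begin{lemma}\label{interval}
If the blue set of an $(a,b)$-free colouring has positive measure, then some open interval is blue almost everywhere.
\end{lemma}

\begin{proof}
Suppose instead that the red set has positive measure in every subinterval. Let $\Omega_j$ be the set of $(x,d)$ giving a $(j,k-j)$-AP. We know that $\Omega_0$ has positive measure. We show by induction that $\Omega_a$ does too, which is a contradiction.

Suppose that $\Omega_j$ has positive measure, where $j<a$. Choose $(x,d)\in\Omega_j$ such that each term $x_l=x+ld$, $0\le l<k$, is a density point of its own colour class. If $|y-x_j|<\rho$ and $|d'-d|<\rho$, then $y+(l-j)d'$ is within $k\rho$ of $x_l$. So for $l\ne j$, the set of such $d'$ for which these two points have different colours has measure $o(\rho)$ as $\rho\to0$, uniformly in $y$. Fix a small $\rho$. Then for every $y$ with $|y-x_j|<\rho$, at least half of the values of $d'$ preserve the colours of all the terms with $l\ne j$. The red values of $y$ have positive measure, so $\Omega_{j+1}$ has positive measure by Fubini's theorem.
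\end{proof}

\begin{proposition}\label{local}
The pairs $(3,3)$ and $(2,b)$ are locally findable.
\end{proposition}

\begin{proof}
Suppose we have a free colouring in which both colours have positive measure. By Lemma~\ref{interval} there is a maximal open interval which is blue almost everywhere, and one of its endpoints lies in $(0,1)$. After an affine change of coordinates we have a free colouring of $(-\lambda,\lambda)$, where $\lambda=b+20$, such that $(-\lambda,0)$ is blue almost everywhere and the red set has positive measure in $(0,\eta)$ for every $\eta>0$.

For $(2,b)$, the red pairs $y,y'\in(0,1)$ with $y'>2y$ have positive measure. The next $b$ terms of the progression starting $y',y$ lie in $(-\lambda,0)$, so they are almost always blue. This is a contradiction.

For $(3,3)$, the red progressions $x,x+d,x+2d$ in $(0,1)$ with $d>0$ have positive measure. Discarding countably many null sets, we may choose one such that the finite set $L=(x+d\Z)\cap(-\lambda,\lambda)$ contains no $(3,3)$-AP and all its non-positive elements are blue.

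Consider all red progressions $y,y+e,y+2e$ in $L$ with $y<1$ and $0<e<4$. There is at least one. Each has $y>0$, and also $e<y<1$, since otherwise $y-e$, $y-2e$ and $y-3e$ would all be blue. Choose one with $y$ as small as possible and, subject to this, $e$ as large as possible. Write $z_n=y+ne$, so that $z_0,z_1,z_2$ are red and $z_{-3},\dots,z_5\in L$. As $4e<4$, our choice has the following consequences.
\begin{itemize}
\item The point $z_{-1}$ is blue, or we would have preferred $(z_{-1},z_0,z_1)$.
\item The point $z_{-2}$ is blue, or we would have preferred $(z_{-2},z_0,z_2)$.
\item Hence $z_{-3}$ is red, as $z_2,z_1,\dots,z_{-3}$ is not a $(3,3)$-AP.
\item The point $z_3$ is blue, or we would have preferred $(z_{-3},z_0,z_3)$.
\item The point $z_4$ is blue, or we would have preferred $(z_0,z_2,z_4)$.
\item Hence $z_5$ is red, as $z_0,z_1,\dots,z_5$ is not a $(3,3)$-AP.
\end{itemize}
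Now $(z_{-3},z_1,z_5)$ is red, contrary to the minimality of $y$.
\end{proof}

\subsection{Progressions which follow an orbit}

For $f:[N]\to[0,1]$, put
\[ \Lambda(f)=\frac1{N^2}\sum_{x,d}\ \prod_{j=0}^{a-1}f(x+jd)\prod_{j=a}^{k-1}\bigl(1-f(x+jd)\bigr), \]
summing over progressions in $[N]$. If $f$ is a colouring, then $N^2\Lambda(f)$ is its number of $(a,b)$-APs.

Let $s=k-2$. We use the terminology of \cite{GT}. In particular, in a filtered nilmanifold $Y=G/\Gamma$ the group $G$ is connected and simply connected, the filtration begins $G=G_{(0)}=G_{(1)}$, and $\mu_Y$ denotes the Haar probability measure. We need four known results.

\begin{itemize}
\item[(A)] \emph{Regularity} \cite[Theorem 1.2]{GT}. Given $\eps>0$ and a growth function $\mathcal F$, every $f:[N]\to[0,1]$ can be written as $f_{\rm nil}+f_{\rm sml}+f_{\rm unf}$ so that the following holds for some $M=O_{s,\eps,\mathcal F}(1)$. We have $\|f_{\rm sml}\|_{L^2[N]}\le\eps$ and $\|f_{\rm unf}\|_{U^{s+1}[N]}\le1/\mathcal F(M)$. Both $f_{\rm nil}$ and $f_{\rm nil}+f_{\rm sml}$ take values in $[0,1]$, and
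\[ f_{\rm nil}(n)=F(g(n)\Gamma,\ n\bmod q,\ n/N). \]
Here $G/\Gamma$ has degree at most $s$ and complexity at most $M$, both $q$ and the Lipschitz norm of $F$ are at most $M$, and $g$ is an $(\mathcal F(M),N)$-irrational polynomial sequence.

\item[(B)] \emph{Counting} \cite[Theorem 1.11]{GT}. Fix $Y=G/\Gamma$, and let $g_i$ be $(A_i,N_i)$-irrational, where $A_i,N_i\to\infty$. Let $\Psi=(\psi_1,\dots,\psi_t)$ be a translation-invariant system of linear forms on $\Z^D$. Let $\Psi^{[r]}$ be the real span of the vectors $(\psi_l(\mathbf n)^r)_l$. The \emph{Leibman group} $G^\Psi\le G^t$ is generated by the elements $(g^{v_1},\dots,g^{v_t})$ with $r\ge1$, $g\in G_{(r)}$ and $v\in\Psi^{[r]}$; it contains the diagonal copy of $G$. The points $(g_i(\psi_l(\mathbf n))\Gamma)_l$ lie in the nilmanifold $G^\Psi/(G^\Psi\cap\Gamma^t)\subseteq Y^t$. They become equidistributed there as $\mathbf n$ ranges over the points of a fixed coset of a finite-index lattice in $N_iP$, for any fixed convex $P\subseteq[-1,1]^D$ of positive volume.

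\item[(C)] \emph{Generalised von Neumann inequality} \cite[Section 4]{GT}. For $f,u:[N]\to[0,1]$ we have $|\Lambda(f)-\Lambda(u)|=O_k(\|f-u\|_{U^{s+1}[N]})$.

\item[(D)] \emph{Orthogonality} \cite[Proposition 1.4]{GTZ}. Bounded functions with $U^{s+1}[N]$ norm $o(1)$ have correlation $o(1)$ with polynomial nilsequences of degree at most $s$ and bounded complexity.
\end{itemize}

For a colouring with few $(a,b)$-APs, the uniform part in (A) can be dispensed with.

\begin{lemma}\label{model}
Let $f_i$ be colourings of $[N_i]$ with $N_i\to\infty$ and $\Lambda(f_i)\to0$, and let $\eps>0$. After passing to a subsequence, there are a filtered nilmanifold $Y=G/\Gamma$, an integer $q\ge1$, a continuous $F:Y\times\Z/q\Z\times[0,1]\to[0,1]$, and $(A_i,N_i)$-irrational sequences $g_i$ with $A_i\to\infty$, such that the functions $\tilde f_i(n)=F(g_i(n)\Gamma,n\bmod q,n/N_i)$ satisfy
\[ \E_{n\in[N_i]}|f_i(n)-\tilde f_i(n)|\le\eps+o(1). \]
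\end{lemma}

\begin{proof}
Say that a decomposition has \emph{parameters} $(M,A)$ if it is as in (A) with $A$ in place of $\mathcal F(M)$. We claim that there is an integer $M$ such that, for every $A$, infinitely many $f_i$ have a decomposition with parameters $(M,A)$. If not, choose for each integer $M$ a value $A(M)$ for which this fails, and apply (A) with a growth function satisfying $\mathcal F(M)\ge A(\lceil M\rceil)$. The resulting integers $\lceil M\rceil$ are bounded, so one occurs infinitely often, which is a contradiction.

So we may assume that $f_i$ has a decomposition with parameters $(M,A_i)$, where $A_i\to\infty$. Up to isomorphism there are only finitely many filtered nilmanifolds of complexity at most $M$. Passing to a further subsequence, we can therefore fix $Y$ and $q$ and assume that the Lipschitz functions converge uniformly. Let $F$ be the real part of the limit, truncated to $[0,1]$. Then $\tilde f_i=f_{i,\rm nil}+o(1)$ uniformly.

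Put $u_i=f_{i,\rm nil}+f_{i,\rm sml}$. By (C), $\Lambda(u_i)\to0$. Theorem~\ref{sz}, applied to $\min(u_i,1-u_i)$, then gives $\E\,u_i(1-u_i)\to0$. Also, $f_i-u_i$ has correlation $o(1)$ with $1-2\tilde f_i$. This follows from (D), because $F$ can be uniformly approximated by finite sums of functions $F_0(y)e^{2\pi\sqrt{-1}(lr/q+\xi t)}$ with $F_0$ Lipschitz, and multiplication by a linear phase preserves the $U^{s+1}$ norm. Since $f_i$ takes only the values $0$ and $1$, we obtain
\begin{align*}
\E|f_i-\tilde f_i|&=\E\bigl(\tilde f_i+f_i(1-2\tilde f_i)\bigr)
=\E\bigl(\tilde f_i+u_i(1-2\tilde f_i)\bigr)+o(1)\\
&=2\,\E\,u_i(1-u_i)+\E(\tilde f_i-u_i)(1-2u_i)+o(1)\le\eps+o(1).\qedhere
\end{align*}
\end{proof}

Next we find long progressions along which $g_i$ follows a prescribed orbit. These are rare, so we must make sure that they do not concentrate on the set where $\tilde f_i$ is far from $f_i$. The device of weighting progressions so that each individual term stays evenly distributed comes from the proof of Szemer\'edi's theorem in \cite{GT}.

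\begin{lemma}\label{random}
Let $Y$, $q$ and $g_i$ be as in Lemma~\ref{model}. Fix $K\ge2$, $v\in G$ and $\eta>0$, and put
\[ D_i=\{(x,d)\in\Z\times q\Z:\ 0<x\le N_i/K,\ \ N_i/(K+1)\le d\le N_i/K\}. \]
For all large $i$ there is a random $(x,d)\in D_i$, taking each value with probability $O(N_i^{-2})$, such that for each $0\le j<K$:
\begin{itemize}
\item[(1)] the point $g_i(x+jd)\Gamma$ is always within distance $\eta$ of $v^jg_i(x)\Gamma$;
\item[(2)] the law of $x+jd$ is within $o(1)$, in total variation, of its law when $(x,d)$ is uniform on $D_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H\le G^K$ be the Leibman group of $(x+jd)_{0\le j<K}$, and let $Z\subseteq Y^K$ be the corresponding nilmanifold. The group $H$ contains the diagonal and the element $(v^j)_j$. Choose a continuous probability density $\psi$ on $H$ supported in a small compact neighbourhood of this element. Let $\nu$ be the law of $(h_jy)_j$, where $h$ has density $\psi$ and $y$ is independent with law $\mu_Y$.

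The measure $\nu$ is the convolution of $\psi$ with a probability measure on $Z$, so it has a continuous density $W$ with respect to $\mu_Z$. If the neighbourhood is small enough, then $z_j$ is within $\eta$ of $v^jz_0$ wherever $W(z)>0$. Each coordinate has law $\mu_Y$ under both $\nu$ and $\mu_Z$, and therefore
\begin{equation}\label{conditional}
\E_{\mu_Z}(W\mid z_j)=1\qquad(0\le j<K).
\end{equation}

Put $W_i(x,d)=W((g_i(x+jd)\Gamma)_j)$. By (B), the mean of $W_i$ on $D_i$ tends to $1$. Choose $(x,d)\in D_i$ with probability proportional to $W_i(x,d)$. As $W$ is bounded, only (2) remains to be checked. Fix $j$. By the Cauchy--Schwarz inequality it suffices to prove that
\begin{equation}\label{second}
\sum_{n\in[N_i]}\Bigl(\sum_{d:\,(n-jd,d)\in D_i}\bigl(W_i(n-jd,d)-1\bigr)\Bigr)^2=o(N_i^3).
\end{equation}

Expand the square and apply (B) to the forms $n+(l-j)d$ and $n+(l-j)d'$, $0\le l<K$. For this system, $\Psi^{[r]}$ consists of the values of pairs of polynomials in $l$ of degree at most $r$ which agree at $l=j$. Its Leibman group is thus contained in
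\[ H^{(2)}=\{(h,h')\in H\times H:h_j=h'_j\}. \]
Taking one of the polynomials to be constant shows that the Leibman group contains $(h,h_j^\Delta)$ and $(h_j^\Delta,h)$ for every $h\in H$, where $h_j^\Delta=(h_j,\dots,h_j)$. These elements generate $H^{(2)}$, so the two groups are equal.

As $H$ contains the diagonal copy of $\Gamma$, the group $H^{(2)}$ acts transitively on $\{(z,z')\in Z^2:z_j=z'_j\}$. It preserves the measure under which $z$ and $z'$ have law $\mu_Z$ and are conditionally independent given their common coordinate $z_j$. That measure is therefore the Haar measure. By \eqref{conditional}, the integral of $(W(z)-1)(W(z')-1)$ with respect to it is zero, and \eqref{second} follows.
\end{proof}

\subsection{From intervals to cyclic groups}

We identify a function on $K$ consecutive integers with the step function on $(0,1)$ which takes its values, in order, on $K$ intervals of equal length. Let $V_K$ be the set of step functions arising from colourings of $[K]$ with no $(a,b)$-AP. Let $V$ be the set of weak limits in $L^2(0,1)$ of sequences $\phi_n\in V_{K_n}$ with $K_n\to\infty$. On the set of $[0,1]$-valued functions the weak topology is compact and metrisable, so $V$ is weakly closed, and in particular closed in $L^1$. From now on, norms and distances are those of $L^1(0,1)$. This norm is weakly lower semicontinuous, so every $P\in L^1(0,1)$ satisfies
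\begin{equation}\label{liminf}
\dist(P,V)\le\liminf_{K\to\infty}\dist(P,V_K).
\end{equation}

In the setting of Lemma~\ref{model}, for $X$ in the Lie algebra of $G$ and $\omega=(y,r)\in Y\times\Z/q\Z$, define
\[ P_{X,\omega}(t)=F(\exp(tX)y,r,t)\qquad(0<t<1). \]
Integrals over $\omega$ are taken with respect to the uniform probability measure.

\begin{lemma}\label{paths}
For every $X$ we have $\int\dist(P_{X,\omega},V)\,d\omega\le2\eps$.
\end{lemma}

\begin{proof}
Fix $K$, and choose $(x,d)$ by Lemma~\ref{random} with $v=\exp(X/K)$ and $\eta=1/K$. Put $\omega=(g_i(x)\Gamma,x\bmod q)$, and for $0\le j<K$ put $\phi(j)=f_i(x+jd)$ and $\tilde\phi(j)=\tilde f_i(x+jd)$. By property (2) and (B), the law of $\omega$ tends to the uniform measure as $i\to\infty$. Any two of the terms $x+jd$ determine $(x,d)$, so the probability that $\phi\notin V_K$ is $O(\Lambda(f_i))=o(1)$.

We have $(j-1)/K<(x+jd)/N_i\le(j+1)/K$, so a given $n$ can equal $x+jd$ for at most two values of $j$. If $(x,d)$ is uniform on $D_i$, each of these events has probability at most $1/\lfloor N_i/K\rfloor$. Property (2) therefore gives
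\[ \E\|\phi-\tilde\phi\|\le2\,\E_{n\in[N_i]}|f_i(n)-\tilde f_i(n)|+o(1)\le2\eps+o(1). \]
Since $q\mid d$, property (1) and uniform continuity give $\|\tilde\phi-P_{X,\omega}\|\le\xi_K$, where $\xi_K$ does not depend on $i$ and tends to $0$ as $K\to\infty$. The function $\omega\mapsto\dist(P_{X,\omega},V_K)$ is continuous, so letting $i\to\infty$ yields
\[ \int\dist(P_{X,\omega},V_K)\,d\omega\le2\eps+\xi_K. \]
Now let $K\to\infty$, and use \eqref{liminf} and Fatou's lemma.
\end{proof}

An element of $V$ need not be a colouring. However, we can approximate it by an average of colourings which belong to $V$.

\begin{lemma}\label{constant}
If $(a,b)$ is locally findable, then every element of $V$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Suppose first that $h\in V$ takes only the values $0$ and $1$. Weak convergence of $[0,1]$-valued functions $\phi_n$ to $h$ then implies convergence in $L^1$. The form $\Lambda$ and its integral analogue on $(0,1)$ are both $k$-Lipschitz in $L^1$, and for a continuous function the former is a Riemann sum for the latter. Approximating $h$ by continuous functions, we see that $\Lambda(\phi_n)$ tends to the measure of the set of $(a,b)$-APs of $h$. So $h$ is $(a,b)$-free, and hence constant.

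For general $h\in V$, let $m(h)=\int\min(h,1-h)$, which is the distance from $h$ to a nearest colouring. Given $\eps>0$, apply Lemma~\ref{model} to a sequence of colourings without $(a,b)$-APs converging weakly to $h$. By (B), the functions $\tilde f_i$ converge weakly to $\int P_{0,\omega}\,d\omega$, and $m(\tilde f_i)\to\int m(P_{0,\omega})\,d\omega$. Consequently
\[ \Bigl\|h-\int P_{0,\omega}\,d\omega\Bigr\|\le\eps
\qquad\text{and}\qquad\int m(P_{0,\omega})\,d\omega\le\eps. \]
By Lemma~\ref{paths} and continuity in $\omega$, there is a measurable choice of $h'=h'_\omega\in V$, taking finitely many values, with $\int\|h'_\omega-P_{0,\omega}\|\,d\omega\le3\eps$. Viewed as a random element of $V$, it satisfies
\begin{equation}\label{step}
\|\E h'-h\|\le4\eps,\qquad\E\,m(h')\le4\eps,\qquad\E\|h'-h\|\le2m(h)+4\eps.
\end{equation}
To see the last inequality, let $u$ be a colouring nearest to $h$. The distance to $u$ is an affine functional on $[0,1]$-valued functions, so $\E\|h'-u\|=\|\E h'-u\|\le m(h)+4\eps$.

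Starting from $h_0=h$, obtain $h_n$ from $h_{n-1}$ by this random procedure, with $2^{-n}\eps$ in place of $\eps$. By \eqref{step}, the sum $\sum_n\E\|h_n-h_{n-1}\|$ is finite. So almost surely $h_n$ converges in $L^1$ to some $h_\infty\in V$ with $m(h_\infty)=0$, and $\|\E h_\infty-h\|\le4\eps$. By the first paragraph, $h_\infty$ is almost surely a constant function. Thus $h$ is within $4\eps$ of a constant, and $\eps$ was arbitrary.
\end{proof}

We can now describe the colourings of $[N]$ which have few $(a,b)$-APs.

\begin{theorem}\label{periodic}
Let $(a,b)$ be locally findable and let $\gamma>0$. There is an integer $Q$ such that, for every $N$, any colouring of $[N]$ with at most $N^2/Q$ $(a,b)$-APs differs in at most $\gamma N$ places from a periodic colouring with period at most $Q$.
\end{theorem}

\begin{proof}
Otherwise, let $f_i$ be a counterexample for $Q=i$, defined on $[N_i]$. Then $N_i>i$ and $\Lambda(f_i)\to0$. Apply Lemma~\ref{model} with $\eps=\gamma/11$. By Lemmas~\ref{paths} and~\ref{constant}, for every $X$ we have
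\begin{equation}\label{oscillation}
\int\!\int_0^1\!\int_0^1|P_{X,\omega}(t)-P_{X,\omega}(t')|\,dt\,dt'\,d\omega\le4\eps.
\end{equation}

By a theorem of L.~Green \cite{AGH}, the flow $y\mapsto\exp(tX_0)y$ on $Y$ is ergodic whenever the induced flow on the torus $G/[G,G]\Gamma$ is ergodic. Choose such an $X_0$, and take $X=TX_0$ with $T\to\infty$. By the ergodic theorem, for almost every $y$ the law of $(\exp(tTX_0)y,t)$, with $t$ uniform in $(0,1)$, tends to the uniform measure on $Y\times[0,1]$. So \eqref{oscillation} gives
\[ \E|F(y,r,t)-F(y',r,t')|\le4\eps, \]
where $y,y',r,t,t'$ are independent and uniform.

Put $\bar F(r)=\E_{y,t}F(y,r,t)$. Then $\E|F-\bar F|\le4\eps$, and (B) implies that $\E_n|f_i(n)-\bar F(n\bmod q)|\le5\eps+o(1)$. Rounding $\bar F$ to the nearer of $0$ and $1$ gives a colouring of period $q$ which differs from $f_i$ in at most $(10\eps+o(1))N_i$ places. For large $i$ this contradicts the choice of $f_i$.
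\end{proof}

By Proposition~\ref{local}, the next result applies to $(3,3)$ and to every $(2,b)$. In particular it contains Theorem~\ref{main}.

\begin{theorem}\label{cyclic}
Let $(a,b)$ be locally findable and let $\delta>0$. There is a $Q$ such that, if all prime factors of $m$ exceed $Q$, then every colouring of $\Z/m\Z$ with at least $\delta m$ points of each colour contains more than $m^2/Q$ $(a,b)$-APs.
\end{theorem}

\begin{proof}
Take $Q$ from Theorem~\ref{periodic} with $\gamma=\delta/2$, and suppose that there are at most $m^2/Q$ $(a,b)$-APs. Pull the colouring back to $[N]$, where $N=m\cdot Q!$. A progression is determined by its first two terms, so this colouring has at most $N^2/Q$ $(a,b)$-APs. But if $q\le Q$, then $q$ is coprime to $m$, so both colours have density at least $\delta$ in each residue class modulo $q$ in $[N]$. The colouring therefore differs in at least $\delta N$ places from every colouring of period $q$, which is a contradiction.
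\end{proof}

\section{Construction for $(12,12)$}\label{twelve}

As in \cite{Ma}, we colour $\R/\Z$ and give $x\in\Z/p\Z$ the colour of $x/p$. If both colour classes in $\R/\Z$ contain intervals, then both have density bounded below in $\Z/p\Z$ for large $p$. The next lemma allows us to work on the real line.

\begin{lemma}\label{lift}
Let $b\ge2$, and let $\chi$ be a colouring of $\R$ with no $(a,b)$-AP which is red outside a bounded open interval $U$. Suppose that a colouring of $\R/\Z$ agrees, on an open arc of length at most $1/2$, with a rescaled copy of $\chi|_U$. Then no $(a,b)$-AP has all its blue terms in this arc. In particular, if $\chi$ has a blue interval then $(a,b)$ is not findable.
\end{lemma}

\begin{proof}
We may identify the arc with $U\subseteq(0,1/2)$. The representatives in $U$ of the blue terms have second differences which are integers of absolute value less than $1$, so they form a real progression. Extend it backwards by $a$ terms. Each new term either lies outside $U$ or represents a red point of the arc. This gives an $(a,b)$-AP in $\chi$, a contradiction. For the last statement, colour the rest of $\R/\Z$ red.
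\end{proof}

We will often use the fact that a progression with difference $d$ cannot jump over a closed interval of length at least $|d|$. Also, if $|d|>D$, then an open interval of length $\ell$ contains at most $\lceil\ell/D\rceil$ of its terms.

\subsection{Fractal construction}

We use Mandache's five-piece rule for $(14,14)$, but with unequal lengths and a different initial configuration. Begin by colouring $(-\infty,0]$ and $[41,\infty)$ red and $[18,23]$ blue. Direct the uncoloured interval $(0,18)$ forwards and the uncoloured interval $(23,41)$ backwards.

Given an uncoloured directed interval, choose affine coordinates in which it is $(0,18)$ directed forwards, and replace it as follows:
\begin{itemize}
\item colour $[3,8]$ blue and $[10,15]$ red;
\item leave $(0,3)$ and $(15,18)$ uncoloured, directed forwards;
\item leave $(8,10)$ uncoloured, directed backwards.
\end{itemize}
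The three new directed intervals are its \emph{children}. Repeat this indefinitely, and finally colour any remaining points blue. By induction, every directed interval of length $\ell$ has a closed red interval of length $5\ell/18$ immediately behind it, and a closed blue interval of that length immediately ahead of it.

\subsection{Proof there is no $(12,12)$-AP}

Suppose that $x_1,\dots,x_{24}$ is a $(12,12)$-AP with difference $d$, and let $S$ be the closed segment joining $x_{12}$ to $x_{13}$. Call a directed interval \emph{active} if it meets $S$ and has length at least $18|d|/5$. The blue terms lie in $(0,41)$, so $|d|<5$. Since $S$ contains both colours, one of the two initial intervals is active.

As $d\ne0$, there is an active interval $T$ with no active child. The segment $S$ meets some child of $T$, as otherwise it would lie in one of the two intervals coloured when $T$ is replaced. Choose coordinates in which $T$ is $(0,324)$ directed forwards. Then $|d|\le90$, and the children of $T$ are $(0,54)$, $(144,180)$ and $(270,324)$. The intervals
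\[ [-90,0],\qquad[30,45],\qquad[150,160],\qquad[180,270] \]
are red, and their images under $x\mapsto324-x$ are blue. This information is unchanged if we apply the reflection, exchange the colours and reverse the progression.

\textbf{Case (1)} Suppose that $|d|>15$. By symmetry we may assume that $S$ meets $(0,180)$. Then $x_{13}\in(-90,270)$, and being blue it lies in $(0,180)$. The blue terms cannot jump over $[-90,0]$ or $[180,270]$, so they all lie in
\[ (0,30)\cup(45,150)\cup(160,180). \]
This set contains at most $2+7+2=11$ terms, a contradiction.

\textbf{Case (2)} Suppose that $|d|\le15$. Since no child is active, $S$ meets the middle child and $|d|>10$. Thus $x_{13}\in(129,180)$. The blue terms cannot jump over $[30,45]$ or $[180,270]$, so they lie in $(45,180)$. The largest exceeds $45+110=155$, and so it exceeds $160$. By symmetry, the red terms lie in $(144,279)$ and the smallest is less than $164$. The largest red term exceeds $254$, so the red terms lie to the right of the blue ones. It follows that $|d|<164-160$, a contradiction.

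By Lemma~\ref{lift}, $(12,12)$ is not findable.

\section{Constructions for $(3,300)$ and the remaining pairs}\label{three}

When $a$ is small we place a sequence of red intervals, shrinking towards each end of a blue interval. The idea is that $a$ red terms in progression must lie close to one member of the sequence, and then their difference is too small to jump over the next member. This mechanism is taken from the construction for $(3,30000)$ in \cite{Ma}. We arrange it as a single replacement rule, which works for all the remaining pairs.

\subsection{Fractal construction}

The data are a number $\theta>0$ and intervals $C_0=(u_0,\infty)$ and $C_n=(u_n,v_n)$ for $n\ge1$, where $u_0>v_1>u_1>v_2>\cdots$ and $u_n\to0$. Put $s_n=u_n-v_{n+1}$ and $w=u_0+\theta s_0$, and define
\[ I_0=[w,\infty),\qquad I_n=[u_n+\theta s_n,\ v_n-\theta s_{n-1}]\quad(n\ge1). \]
In our examples every $I_n$ has positive length. Let $U_n$ be the open interval between $I_{n+1}$ and $I_n$, and let $U=(-w-w/\theta,\,w)$.

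Colour the complement of $U$ red, and replace $U$ as follows, where reflections are taken in the midpoint of $U$:
\begin{itemize}
\item colour the central interval $[-w/\theta,0]$ blue;
\item colour the intervals $I_n$, $n\ge1$, and their reflections red;
\item leave the intervals $U_n$, $n\ge0$, and their reflections uncoloured.
\end{itemize}
Treat each uncoloured interval as a rescaled copy of $U$, and repeat indefinitely. The points which never receive a colour form a null set, and we colour them blue. Call the resulting colouring $\chi$.

The restriction of $\chi$ to $U_n$ is a rescaled copy of its restriction to $U$, with central blue interval $[v_{n+1},u_n]$. In particular, every positive red point lies in $\bigcup_nC_n$.

\begin{lemma}\label{criterion}
Suppose that for some $D$ with $0<D\le w/\theta$ the following hold.
\begin{itemize}
\item[(i)] Every blue $b$-term progression has difference at most $D$ in absolute value.
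\item[(ii)] Every $a$-term progression in $\bigcup_nC_n$ with difference $0<d\le D$ lies in a single $C_n$, and its two-sided infinite extension meets each of $I_0,\dots,I_{n+1}$.
\end{itemize}
Then $\chi$ has no $(a,b)$-AP, and $(a,b)$ is not findable.
\end{lemma}

\begin{proof}
Take an $(a,b)$-AP with difference $d$. By (i), $|d|\le D$, so the red terms cannot jump over the central blue interval. By symmetry we may assume that they are positive. By (ii), they lie in some $C_n$, and the extension of the progression contains red points $p_m\in I_m$ for $0\le m\le n+1$.

The last red term is greater than $p_{n+1}$, and the blue terms follow it consecutively, so they are all greater than $p_{n+1}$. They are also less than $p_0$, and they cannot pass any $p_m$. Hence they all lie between $p_{m+1}$ and $p_m$ for some $m$, and so in $U_m$.

Apply the increasing affine map taking $U_m$ onto $U$. Terms in $U_m$ keep their colours. All other terms were red, and are sent outside $U$, so they remain red. We obtain an $(a,b)$-AP whose difference is at least $2|d|$ in absolute value. Repeating this eventually contradicts (i). The last statement follows from Lemma~\ref{lift}.
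\end{proof}

\subsection{Proof there is no $(3,300)$-AP}

Take $\theta=1/40$ and $D=119$, and choose the $C_n$ as in the following table, in which $j\ge0$. The other columns are determined by this choice.
\[
\begin{array}{c|c|c|c}
n&C_n&s_n&I_n\\\hline
0&(840,\infty)&120&[843,\infty)\\
1&(594,720)&132&[597.3,\ 717]\\
2&(402,462)&63&[403.575,\ 458.7]\\
2j+3&3^{-j}(308,339)&154\cdot3^{-j}&3^{-j}[311.85,\ 337.425]\\
2j+4&3^{-j}(134,154)&21\cdot3^{-j}&3^{-j}[134.525,\ 150.15]
\end{array}
\]
Here $w=843$ and $|U|=42w=35406<299D$, so (i) holds with $b=300$.

For (ii), let $x<y<z$ be a progression in $\bigcup_nC_n$ with difference $d\le119$. It cannot jump over $[720,840]$ or $[462,594]$, so if it meets $C_0$ or $C_1$ then it lies in that interval. Otherwise, since $C_{n+2}=\frac13C_n$ for $n\ge2$, we may rescale so that $z\in C_2\cup C_3\subset(308,462)$. Then $y>z/2>154$, so $y>308$. Next $x=2y-z>154$, so $x>308$. The space between $C_2$ and $C_3$ is longer than either of them, so all three terms lie in the same one.

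Thus the original progression lies in some $C_n$. The lengths of the $I_m$ decrease with $m$, and $|C_n|/2\le|I_n|$ for $n\ge1$, so the extension meets $I_0,\dots,I_n$. It remains to show that it meets $I_{n+1}$.
\begin{itemize}
\item If $n=0$, then $d\le119<|I_1|$.
\item If $n=2j+3$, then $d<15.5\cdot3^{-j}<|I_{n+1}|$.
\item In the other cases we can write $C_n=(u,u+12c)$, with $I_{n+1}\supseteq[u-18c,u-13c]$. Here $c=10.5$ for $n=1$, and $c=5\cdot3^{-j}$ for $n=2j+2$. If $d\le5c$ we are done. Otherwise $5c<d<6c$ and $u<x<u+12c-2d$, so
\[ u-18c<u-3d<x-3d<u+12c-5d<u-13c, \]
and $x-3d\in I_{n+1}$.
\end{itemize}
So Lemma~\ref{criterion} applies, and $(3,300)$ is not findable.

\subsection{The pairs with $4\le a\le11$}

For $a\ge4$, put $\sigma=2/a$ and
\[ \theta=\min\Bigl(\frac12,\ \frac{(a-3)(a-2)}{(a-1)(a+2)}\Bigr),\qquad D=\frac{a-3-\theta}{1+\theta}. \]
Take $C_0=(a+D,\infty)$ and $C_n=\sigma^{n-1}(3,a)$ for $n\ge1$. Then $s_0=D$, $s_n=\sigma^{n-1}$ for $n\ge1$, and $w=2a-3-\theta$. Our choice of $\theta$ gives $|I_1|=D\ge(a-3)/(a-1)$ and, for $n\ge1$,
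\begin{equation}\label{lengths}
|I_{n+1}|=\sigma^{n-1}\,\frac{2(a-3)-\theta(a+2)}a\ge\sigma^{n-1}\,\frac{a-3}{a-1}=\frac{|C_n|}{a-1}.
\end{equation}

We check (ii). An $a$-term progression in $\bigcup_nC_n$ with $0<d\le D$ cannot jump over $[a,a+D]$. So if it meets $C_0$ then it lies in $C_0$, and its extension meets $I_0$ and $I_1$. Suppose instead that its largest term lies in $C_n$ with $n\ge1$, and rescale so that $C_n$ becomes $(3,a)$. If the progression leaves this interval, then it jumps over $[2,3]$, so its difference exceeds $1$. It then has at most $a-3$ terms in $(3,a)$ and at most two in $(0,2)$, which is too few. So it lies in $C_n$, and $d<|C_n|/(a-1)$. By \eqref{lengths} and the bound on $|I_1|$, its extension meets each of $I_0,\dots,I_{n+1}$.

For (i), remove $I_1$ and its reflection from $U$. This leaves two intervals of length $(1+2\theta)D\le2D$ and one of length $|U|-4(1+\theta)D$. A blue progression with difference greater than $D$ therefore has at most $4+\lceil|U|/D-4-4\theta\rceil=\lceil M\rceil$ terms, where
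\[ M=\frac{(2+1/\theta)(2a-3-\theta)(1+\theta)}{a-3-\theta}-4\theta. \]
So Lemma~\ref{criterion} applies with $b=\lceil M\rceil+1$. The values, with $M$ rounded to four decimal places, are as follows.
\[
\begin{array}{c|c|c|c}
a&\theta&M&b\\\hline
4&1/9&66.7778&68\\
5&3/14&29.9048&31\\
6&3/10&21.1407&23\\
7&10/27&17.3807&19\\
8&3/7&15.3095&17\\
9&21/44&13.9996&15\\
11&1/2&12.8000&14
\end{array}
\]
This completes the list in Theorem~\ref{negative}.

\subsection{Density one half}

Let $\chi$ be the colouring constructed for $(3,300)$, and let $\beta\in[40/42,1]$ be the proportion of $U$ which is blue. Put $e=0.05+1/(2\beta)$, so that $0.55\le e<0.6$. In $\R/\Z$, put rescaled copies of $\chi|_U$ on the arcs $(0,0.4)$ and $(0.45,e)$, and colour everything else red. The blue set has measure $\beta(e-0.05)=1/2$.

Suppose that $x_1,\dots,x_{303}$ is a $(3,300)$-AP with difference $d$, and write $\|\cdot\|$ for the distance to the nearest integer. If $\|d\|\le0.4$, then the blue terms cannot jump over the red arc $[0.6,1]$, so they form a real progression in $(0,0.6)$. Hence $\|d\|<0.6/299$, and they cannot jump over $[0.4,0.45]$ either. They all lie in one of the two arcs, contrary to Lemma~\ref{lift}.

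If $\|d\|>0.4$, then $\|2d\|<0.2$. The same reasoning, applied to every second blue term, gives $\|2d\|<0.6/149<0.005$. So $d$ is within $0.0025$ of $1/2$. The colouring is locally constant at distance more than $0.01$ from the set $E=\{0,0.4,0.45,e\}$. Since $x_2$ and $x_4$ have different colours, as do $x_3$ and $x_5$, both $x_4$ and $x_5$ lie within $0.015$ of $E$. Some difference of two points of $E$ is therefore within $0.0325$ of $1/2$. But all such differences are at least $0.05$ away from $1/2$, a contradiction.

Up to a null set, each colour class is a countable union of intervals contained in that class, of total length $1/2$. Each colour therefore has density at least $1/2-o(1)$ in the induced colouring of $\Z/p\Z$, so both densities tend to $1/2$. This finishes the proof of Theorem~\ref{negative}.

\begin{thebibliography}{9}

\bibitem{AGH}
L.~Auslander, L.~Green and F.~Hahn, \emph{Flows on Homogeneous Spaces}, Annals of Mathematics Studies 53, Princeton University Press, 1963.

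\bibitem{GT}
B.~Green and T.~Tao, An arithmetic regularity lemma, an associated counting lemma, and applications, in \emph{An Irregular Mind}, Bolyai Soc. Math. Stud. 21 (2010), 261--334. We use the version revised in 2020, arXiv:1002.2028.

\bibitem{GTZ}
B.~Green, T.~Tao and T.~Ziegler, An inverse theorem for the Gowers $U^4$-norm, \emph{Glasgow Math. J.} 53 (2011), 1--50.

\bibitem{Ma}
M.~Mandache, Finding certain arithmetic progressions in 2-coloured cyclic groups, arXiv:1806.08849 (2018).

\bibitem{Sz}
E.~Szemer\'edi, On sets of integers containing no $k$ elements in arithmetic progression, \emph{Acta Arith.} 27 (1975), 199--245.

\bibitem{Va}
P.~Varnavides, On certain sets of positive density, \emph{J. London Math. Soc.} 34 (1959), 358--360.

\end{thebibliography}
\end{document}
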